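\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\eps}{\varepsilon}
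\newcommand{\jp}[1]{\langle #1\rangle}
\title{A uniform density theorem for ADE curves with squarefree discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Oller proved that, in an ADE family of curves ordered by height, the members with squarefree discriminant have the density predicted by local computations. We show that the same density is attained in every ball of radius one, for the natural metric on the base, however the centre tends to infinity. This gives the density, with a power saving, in a large class of regions. These include short boxes with arbitrary centres and, in type $A$, the ordering by the largest coefficient. The main step is a count of the integral orbits of a Vinberg representation near a moving point.
\end{abstract}
\tableofcontents

\section{Introduction}

This paper asks how evenly the curves with squarefree discriminant are spread through an ADE family. Bhargava, Shankar and Wang \cite{BSW1} found the density of monic polynomials with squarefree discriminant. Oller \cite{Ol} extended their theorem to all the families that Thorne \cite{Th} and Laga \cite{La} attach to simply laced Dynkin diagrams, and later to number fields \cite{Ol2}. In these results the coefficients run over weighted dilates of one fixed region. This is built into the method, which counts lattice points in dilates of a fixed subset of a representation. Other orderings have needed separate arguments: binary forms are treated in \cite{BSW2} with a different representation, and certain skewed regions on symmetric varieties in \cite{SSS}. We prove a version of Oller's theorem that is uniform in the position and shape of the region.

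Fix a diagram of type $A$, $D$ or $E$ and rank $r\ge2$, with Cartan algebra $\ft$ and Weyl group $W$. The base of the associated family of curves \cite[Table 2]{Ol} is the quotient $\pi\colon\ft\to B=\ft/\!/W$. The coefficients of the curve are homogeneous generators $p_1,\dots,p_r$ of $\Q[\ft]^W$, of degrees $d_1\le\dots\le d_r$; our arguments apply to any such generators. Put $B(\Z)=\Z^r$, $n=\sum d_i$ and $\Ht(b)=\max|p_i(b)|^{1/d_i}$. Let $\Delta$ be the discriminant, scaled to be a primitive integer polynomial in the $p_i$, and let $\rho_p$ be the measure of $\{b\in B(\Z_p):p^2\nmid\Delta(b)\}$. Oller's theorem says that the proportion of $b\in B(\Z)$ with $\Ht(b)<X$ for which $\Delta(b)$ is squarefree tends to $\prod_p\rho_p$.

A $W$-invariant Hermitian norm on $\ft_\C$ gives a metric on $B(\C)$:
\[
d(\pi z,\pi z')=\min_{w\in W}|z-wz'|.
\]
In type $A$ it measures how far the roots of one polynomial must move to become those of another. We have $\Ht(b)\asymp d(0,b)$. Write $\cB(b_0,Y)$ for the closed ball in $B(\R)$ of centre $b_0$ and radius $Y$, and put $\Omega^+=\bigcup_{b\in\Omega}\cB(b,1)$.

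\begin{theorem}\label{main}
There is $\delta>0$ such that, for every bounded semialgebraic set $\Omega\subset B(\R)$,
\[
\#\{b\in\Omega\cap B(\Z):\Delta(b)\text{ is squarefree}\}=\Bigl(\prod_p\rho_p\Bigr)\vol(\Omega)+O\bigl(\vol(\Omega^+)^{1-\delta}\bigr).
\]
Also $\#(\Omega\cap B(\Z))=\vol(\Omega)+O(\vol(\Omega^+)^{1-\delta})$. The implied constants depend only on the family and on the complexity of $\Omega$, that is, the number and degrees of the polynomials defining it.
\end{theorem}

The case $\Omega=\{\Ht<X\}$ gives \cite[Theorem 1.1]{Ol}. Here are some other cases.

\begin{cor}\label{cor}
There is $\delta>0$ such that, as $\vol(\Omega)\to\infty$, the proportion of $b\in\Omega\cap B(\Z)$ with squarefree discriminant is $\prod_p\rho_p+O(\vol(\Omega)^{-\delta})$, uniformly over the following sets.
\begin{enumerate}
\item All balls $\cB(b_0,Y)$ with $Y\ge1$. These have volume $\gg Y+\Ht(b_0)$.
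\item All sets $B(\R)\cap\pi\{z\in\ft_\C:|\alpha_i(z)|\le X_i\text{ for all }i\}$, where the $\alpha_i$ are the simple roots and the $X_i\ge1$ are arbitrary.
\item All boxes contained in $\{\Ht\le X\}$ whose $i$-th side is at least $X^{d_i-1-\delta}$.
\item In type $A_r$, the curves $y^2=x^{r+1}+c_2x^{r-1}+\dots+c_{r+1}$ with $|c_i|\le H_i$. Here $1=H_0\le H_1\le\cdots$ is any sequence with $H_i^2\ge H_{i-1}H_{i+1}$. In particular, the curves may be ordered by $\max|c_i|$.
\item In type $D_r$, the curves $y(xy+c)=x^{r-1}+c_1x^{r-2}+\dots+c_{r-1}$ with $|c_i|\le H_i$ and $c^2\le H_r$, for the same sequences.
\end{enumerate}
\end{cor}

These sets can be very sparse. There are about $X^n$ points of height at most $X$, and a unit ball at that height contains $O(X^{n-r})$ of them. In type $A_r$ the cube $\max|c_i|\le X^2$ reaches height $X$ but has only about $X^{2r}$ points, whereas $n=r(r+3)/2$. We do not compute $\delta$. Nor do we reach boxes of completely arbitrary shape: letting only $p_r$ vary is a question about squarefree values of a one-variable polynomial of degree $r$.

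Theorem \ref{main} follows by a sieve from a local tail estimate.

\begin{theorem}\label{tail}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $b_0\in B(\R)$ and $X=2+\Ht(b_0)$. The number of $b\in\cB(b_0,1)\cap B(\Z)$ such that $p^2\mid\Delta(b)$ for some prime $p>X^\eps$ is $O_\eps(X^{-\delta}\vol\cB(b_0,1))$.
\end{theorem}

As in \cite{BSW1}, we say that $p^2$ divides $\Delta(b)$ \emph{strongly} if it divides $\Delta(b')$ for all $b'\equiv b\pmod p$, and \emph{weakly} otherwise. The weak case is the hard one. For it we use Oller's construction of an extra integral orbit in the Vinberg representation $(G,V)$. What is new is the way the orbits are counted. Let $V^{\rs}=\{v\in V(\R):\Delta(v)\neq0\}$. For $\psi\in C_c^\infty(V^{\rs})$ put
\[
\nu(\psi)=\int_{G(\R)/G(\Z)}\sum_{v\in V(\Z)}\psi(gv)\,dg,\qquad \psi_t(v)=e^{-nt}\psi(e^{-t}v).
\]
A \emph{bump at $v$} is a smooth function supported in the unit ball about $v$. Write $\jp v=1+|v|$.

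\begin{theorem}\label{orbits}
The limit $\nu_\infty(\psi)=\lim_{t\to\infty}\nu(\psi_t)$ exists, and is given by Proposition \ref{limit}. There are $C,\delta>0$ such that, if $\psi$ is a bump at $v$ with support in $V^{\rs}$, then for all $t\ge0$ and $A>0$,
\[
\nu(\psi_t)=\nu_\infty(\psi)+O(\jp v^{-\delta})+O_A(\jp v^Ce^{-At}).
\]
The implied constants depend on $\psi$ only through bounds for finitely many derivatives.
\end{theorem}

Thus orbits can be counted in a ball of radius $X^\eps$ at distance $X$ from the origin. In the cusp such a ball is narrower than the lattice spacing, so counting lattice points by volume fails. We argue indirectly. Poisson summation shows that $\nu(\psi_t)$ almost satisfies a differential equation in $t$, so it is determined by its asymptotic expansion as $t\to\infty$. Reduction theory describes all the terms of that expansion. A descent along $\mathfrak{sl}_2$-triples then shows that the lower terms decay as $v\to\infty$ in every direction.

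Several of these steps have precedents. The leading term agrees with the counts in \cite{La,SSSV,Ol}, although we do not use the case-by-case cusp estimates of \cite{La}. For binary quartic forms, which is type $A_2$, the secondary term was found by Shankar and Taniguchi \cite{ST}. Truncated theta integrals were studied by Levy \cite{Le}, following Arthur, and our recursion resembles those in \cite{BV,Zy}. The differential equation comes from an analogue of the system of Hotta and Kashiwara \cite{HK}. The descent is modelled on the $p$-adic homogeneity arguments of Waldspurger and DeBacker; see \cite{DB}.

Section \ref{s:prelim} contains the Lie theory and a count of points in balls. Section \ref{s:construct} attaches an orbit to a weakly divisible discriminant. Sections \ref{s:red} and \ref{s:count} prove Theorem \ref{orbits}, and Section \ref{s:final} deduces the other results.

\paragraph{Conventions.} The positive constants $C$ and $\delta$ may change from line to line. Estimates for a bump carry an implicit factor $\|\psi\|_{C^m}$ for some fixed $m$. The \emph{mass} of a linear combination or integral of uniformly smooth bumps is the total absolute value of the coefficients.

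\section{Preliminaries}\label{s:prelim}

\subsection{Vinberg representations}

We use the construction in \cite[\S2]{Ol}. Let $H$ be the pinned split adjoint group of the given type, with torus $T$ and regular nilpotent $E=\sum X_{\alpha_i}$, and let $\check\rho$ be the sum of the fundamental coweights. The stable involution $\theta$ gives $\h=\g\oplus V$ and $G=(H^\theta)^\circ$. We need the following facts, for which see \cite{KR,Th,La}.

The group $G$ is split semisimple, and $V$ is absolutely irreducible of dimension $n=\dim\g+r$. We have $V/\!/G=\h/\!/H=B$, and we write $\pi$ for all the quotient maps. The polynomial $\Delta$ is irreducible. An element $v\in V$ is regular exactly when $\fz_\g(v)=0$, and then $\pi$ is smooth at $v$. If $\Delta(v)\ne0$, then $\fz_\h(v)$ is a Cartan subalgebra contained in $V$, the geometric stabiliser of $v$ in $G$ is finite and non-trivial, and $v$ has a positive weight for every non-trivial cocharacter of $G$. Over $\C$ the nilpotent cone of $V$ has finitely many orbits, and its regular elements are dense. Finally, $\g$ is simple or is one of $\mathfrak{so}_4$ and $\mathfrak{so}_r\oplus\mathfrak{so}_r$. In each case the automorphisms of $\h_\C$ commuting with $\theta$ permute the simple factors of $\g_\C$ transitively.

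Let $\tau$ be the Cartan involution of $\h_\R$ defined by the pinning. It commutes with $\theta$, and gives inner products on our real vector spaces and a maximal compact subgroup $K\subset G(\R)$. Put $\fa=\ft^\theta_\R$. We write $\alpha$ for roots of $H$, $\beta$ for roots of $G$, and $\chi$ for weights of $V$. A root is positive if it is positive on $\check\rho$. Let $P=T^\theta U$ be the negative Borel subgroup of $G$.

\subsection{Gradings}

For $\lambda\in\fa$, let $V^\lambda_s$ and $\g^\lambda_s$ be the $s$-eigenspaces of $\ad\lambda$, and define $V^\lambda_{\le s}$ and the like in the obvious way. By the graded Jacobson--Morozov theorem, a non-zero $x\in V^\lambda_1$ lies in an $\mathfrak{sl}_2$-triple $(x,h,f)$ with $h\in\g_0^\lambda$ and $f\in V^\lambda_{-1}$.

\begin{lemma}\label{key}
If such an $x$ is not regular, then $\ad h$ has a positive eigenvalue on $\fz_\g(x)\cap\g^\lambda_{>0}$.
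\end{lemma}

\begin{proof}
Suppose not. We first show that $\fz_\g(x)$ centralises the triple. The element $\mu=\lambda-h/2$ centralises it. Let $\fz^j$ be the $j$-eigenspace of $\ad h$ on $\fz_\h(x)$. By assumption, $\mu$ has only negative eigenvalues on $\fz^j\cap\g$ when $j>0$. The Killing form gives a perfect $\mu$-invariant pairing $(y,(\ad f)^jy')$ on $\fz^j$. It pairs $\fz^j\cap\g$ with itself for even $j$, and with $\fz^j\cap V$ for odd $j$. So $\fz^j\cap\g=0$ for even $j>0$. Summing over $\mathfrak{sl}_2$-strings gives
\[
\tr(\theta\circ\ad h\circ\ad\mu)=\sum_{j\text{ odd}}2(j+1)\tr(\ad\mu\mid\fz^j\cap\g).
\]
The form $\tr(\theta\circ\ad y\circ\ad y')$ on $\g$ is invariant under all automorphisms commuting with $\theta$, so it is a multiple of the Killing form of $\h$. Since $(h,\mu)=(x,[f,\mu])=0$, the sum vanishes. Hence $\fz^j\cap\g=0$ for odd $j$ too, as claimed.

Now work over $\C$, and let $S=x+\fz_V(f)$. The map $G\times S\to V$ is smooth, and its image is an open cone. For $y\in S$, transversality shows that $\{Z\in\g:[Z,y]\in\fz_V(f)\}$ has dimension $\dim\fz_\g(x)$. It contains $\fz_\g(x)$, so the two are equal. This has two consequences. First, near a regular point the fibres of $\pi|_S$ are orbits of $Z_G(x)^\circ$. Second, $\fz_\g(y)\subset\fz_\g(x)$, so the non-regular locus $S'$ of $S$ is stable under translation along $f$.

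The derivatives $\partial_fp_i$ on $S$ are $Z_G(x)^\circ$-invariant. Near a regular nilpotent point of $S$ they are therefore holomorphic functions of $\pi$. By homogeneity under the contracting action on $S$, these functions are polynomials $q_i$ of weighted degree $d_i-2$. The vector field $\xi=\sum q_i\,\partial/\partial p_i$ has degree $-2$. It is non-zero because $\partial_f(y,y)=2(f,x)\ne0$ at $y=x$. Moreover $\xi\Delta$ vanishes on $\pi(S')$.

We claim that $\pi(S')$ is dense in $\{\Delta=0\}$. The element $x$ lies in the boundary of a regular nilpotent orbit. That orbit is affine, so its boundary has pure codimension one. Hence $x\in\overline{Ge}$ for a subregular nilpotent $e\in V$. Take the Slodowy slice in $\h$ of a normal triple through $e$. Its fibre over a generic point of $\{\Delta=0\}$ contains exactly one non-regular element \cite{Sl}. The involution $-\theta$ preserves the fibre, so this element lies in $V$. It lies in $G\cdot S$, because this set is open, conical and contains $e$. The claim follows.

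Thus $\xi$ is tangent to $\{\Delta=0\}$. But the tangent vector fields are generated by the images of the gradients of the $p_i$, of degrees $d_i-2\ge0$ \cite{Sa}. This is a contradiction.
\end{proof}

Let $\Lambda$ be the set of dominant $\lambda\in\fa$ for which $V_1^\lambda$ contains a regular element $x$. In this case $\lambda=h/2$, since $\fz_\g(x)=0$. So $\Lambda$ is a finite set of $W$-conjugates of $\check\rho$, and it contains $\check\rho$. The weights $\chi_1,\dots,\chi_l$ of $V^\lambda_1$ are the restrictions of the simple roots determined by $\lambda$. They have multiplicity one and form a basis of $X^*(T^\theta)$.

Let $\cR$ be the set of dominant $\lambda$ such that $V^\lambda_{\le1}$ meets $V^{\rs}$. It is a finite union of closed polyhedra. It is bounded, since a direction of recession would give an element of $V^{\rs}$ with no positive weight. Put
\[
\mathsf e(\lambda)=\sum_\chi\max(\chi(\lambda)-1,0)-\sum_{\beta>0}\beta(\lambda).
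\]

\begin{lemma}\label{cusp}
We have $\mathsf e\le0$ on $\cR$, with equality exactly on $\Lambda\cup\{0\}$. For $\lambda\in\Lambda$, write $\sum_{\chi(\lambda)>1}\chi-\sum_{\beta>0}\beta=\sum s_i\chi_i$. Then $s_i>0$ and $\sum s_i=\dim V^\lambda_{>1}$.
\end{lemma}

\begin{proof}
Let $v\in V^\lambda_{\le1}\cap V^{\rs}$, with component $x\in V_1^\lambda$. No non-zero nilpotent commutes with $v$, so $\ad v\colon V^\lambda_{<-1-s}\to\g^\lambda_{<-s}$ is injective for $s\ge0$. Integrating the inequality of dimensions over $s$ gives $\mathsf e(\lambda)\le0$.

If equality holds, all these maps are bijective. Passing to graded pieces and transposing, we see that $\ad x\colon\g_s^\lambda\to V^\lambda_{s+1}$ is bijective for all $s>0$. If $x=0$, this forces $\lambda=0$. Otherwise $x$ is regular by Lemma \ref{key}. Conversely, for regular $x$ these maps are bijective by $\mathfrak{sl}_2$-theory, so $\mathsf e=0$ on $\Lambda$. This also gives the value of $\sum s_i$. Finally, lowering $\chi_i(\lambda)$ slightly, with the other $\chi_j(\lambda)$ fixed, does not change $V^\lambda_{\le1}$. It therefore makes $\mathsf e$ negative, so $s_i>0$.
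\end{proof}

\subsection{Integral points in balls}

The set $B(\R)$ is the union of the images of the real forms $\{z\in\ft_\C:\bar z=wz\}$ with $w^2=1$. The Jacobian of $\pi$ is a constant times $\prod_{\alpha>0}\alpha$. So for $b_0=\pi z_0\in B(\R)$,
\begin{equation}\label{volume}
\vol\cB(b_0,Y)\asymp Y^r\prod_{\alpha>0}(Y+|\alpha(z_0)|).
\end{equation}
Put $\cV=\cV(b_0)=\prod_{\alpha>0}(1+|\alpha(z_0)|)$. In the same way, the part of $\cB(b_0,1)$ on which some root has absolute value at most $\eps\le1$ has volume $O(\eps\cV)$. In this subsection $X=2+\Ht(b_0)$ is large.

\begin{lemma}\label{triangular}
The ball $\cB(b_0,1)$ is a disjoint union of $O((\log X)^r)$ semialgebraic sets of bounded complexity. For each of them there are $L_1,\dots,L_r\gg X$, with $\prod L_j\ll\cV$, such that on that set, once $p_1,\dots,p_{j-1}$ are fixed, $p_j$ lies in $O(1)$ intervals of length $O(L_j)$.
\end{lemma}

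\begin{proof}
Choose $z_0$ so that its real or its imaginary part is dominant and of size $\gg X$. For $b$ in the ball, choose semialgebraically a preimage $z$ with $|z-z_0|\le1$. Set $v(b)=z+E\in\h_\C$, so that $\pi v(b)=b$. Let $\ell_j(b)$ be the distance from $\nabla p_j$ to the span of $\nabla p_1,\dots,\nabla p_{j-1}$, all evaluated at $v(b)$.

We first show $\ell_j\gg X$. Let $\xi=\nabla p_j+\sum_{i<j}c_i\nabla p_i$, and decompose it by height of roots. The top component $\xi_0$ is the corresponding combination of the $\nabla p_i(E)$ with $d_i=d_j$. These are independent, so $|\xi_0|\gg1$. If $\xi_1$ is the next component, then $[v(b),\xi]=0$ gives $[E,\xi_0]=0$ and $[z,\xi_0]=-[E,\xi_1]$. Hence $|\xi|\gg|[z,\xi_0]|$.

Every simple root occurs in some root in the support of $\xi_0$. Indeed, if $\alpha_i$ does not, then $[X_{\alpha_i},\xi_0]=0$, so its neighbours do not occur either, and the diagram is connected. Now some simple root has the property that $|\alpha(z)|\gg X$ for all positive $\alpha$ in which it occurs. By compactness of the unit sphere in $\fz_\h(E)$, we obtain $|[z,\xi_0]|\gg X$.

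Next, $\prod\ell_j\asymp|dp_1\wedge\dots\wedge dp_r|$. By Kostant's identity \cite{Ko}, this form is a constant times the Hodge dual of the $(n-r)$-th exterior power of the $2$-form $(v,[\cdot,\cdot])$. Since $v(b)=z_0+O(1)$, it follows that $\prod\ell_j\ll\cV$.

Partition the ball according to the dyadic sizes $L_j$ of the $\ell_j$. In one piece, fix $p_1,\dots,p_{j-1}$, and choose semialgebraically one point for each value of $p_j$. The resulting elements $v(b)$ trace a bounded curve of bounded complexity, which has length $O(1)$. Along it $|dp_j|\ll L_j|dv|$.
\end{proof}

We use \emph{thin} in the sense of Serre. For a positive proportion of primes $p$, the integral points of a thin set $\cZ\subset\Q^m$ miss a fixed positive proportion of the classes modulo $p$ \cite[Chapter 13]{Se}. Selberg's sieve therefore gives the following. If weights $a_v\ge0$ satisfy $\sum_{v\equiv c\ (q)}a_v=q^{-m}A_0+O(q^CA_1)$ for all $c$ and $q$, then
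\begin{equation}\label{selberg}
\sum_{v\in\cZ\cap\Z^m}a_v\ll A_0R^{-1/2}+A_1R^{C'}\qquad(R\ge2).
\end{equation}

A function is \emph{constructible} if it is a polynomial in globally subanalytic functions and their logarithms. This class is stable under integration in some of the variables \cite{CM}, and its members are definable in an o-minimal structure \cite{DM}.

\begin{lemma}\label{equi}
Let $\Phi$ run through a constructible family of functions supported in $\cB(b_0,1)$, with $|\Phi|\le1$. Uniformly for $c\in\R^r$ and integers $q\ge1$,
\[
\sum_{b\in c+q\Z^r}\Phi(b)=q^{-r}\int\Phi+O(\cV X^{-1/2}).
\]
A fixed thin set has $O(\cV X^{-\delta})$ points of any fixed denominator in $\cB(b_0,1)$.
\end{lemma}

\begin{proof}
Restrict $\Phi$ to one piece from Lemma \ref{triangular}. Replace the sums over $p_r,\dots,p_1$ by integrals, in that order. At step $j$ the summand is $O(\prod_{i>j}L_i)$, and by o-minimality it has $O(1)$ intervals of monotonicity in $p_j$. There are $O(\prod_{i<j}L_i)$ choices of the earlier coordinates. So this step costs $O(\cV/L_j)$. Summing over the pieces gives the formula, and the last assertion follows from \eqref{selberg}.
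\end{proof}

\section{Constructing orbits}\label{s:construct}

Let $b\mapsto\kappa_b$ be the Kostant section through $E$. Give $G$ its split integral structure. Let $V(\Z)$ be a $G$-stable lattice, scaled to contain $\kappa_b$ for all $b\in B(\Z)$; it is the sum of its weight lattices. Normalise measures so that $V(\R)/V(\Z)$ and $G(\R)/G(\Z)$ have volume one. Let $N$ be a sufficiently divisible integer.

For $\lambda\in\Lambda$, let $v_1,\dots,v_l$ be the integral coordinates of $v$ in the weight spaces of $\chi_1,\dots,\chi_l$. Choose a regular $E_\lambda\in V_1^\lambda(\Q)$, with $E_{\check\rho}=E$. A unique $\eta_\lambda\in H(\Q)$ carries $(E,\check\rho)$ to $(E_\lambda,\lambda)$. By uniqueness it is fixed by $\theta$, and so it normalises $G$ and $P$. Put $\kappa^\lambda=\eta_\lambda\kappa$. By Kostant's theorem (see \cite[Theorem 2.14]{Ol}), the map
\begin{equation}\label{kostant}
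P\times B\longrightarrow\{v\in V^\lambda_{\le1}:v_1\cdots v_l\text{ invertible}\},\qquad(g,b)\longmapsto g\kappa^\lambda_b
\end{equation}
is an isomorphism over $\Z[1/N]$.

Call $v\in V(\Q)$ \emph{reducible} if $\Delta(v)=0$ or if $v$ is $G(\Q)$-conjugate to some $\kappa_b^\lambda$. The reducible elements form a thin set, because the maps $G\times B\to V$ have degree at least two. Put
\[
V_{\lambda,M}=\{v\in V(\Z)\cap V^\lambda_{\le1}:0<|v_i|\le M\text{ for all }i\}.
\]
Let $\mathcal X_M$ be the set of reducible $v\in V(\Z)\cap V^{\rs}$ that are not $G(\Z)$-conjugate into any $V_{\lambda,M}$.

\begin{lemma}\label{rigid}
There is a thin set $\cZ\subset B(\Q)$, containing $\{\Delta=0\}$, such that for $b\notin\cZ$ and $g\in G(\Q)$, the equation $g\kappa_b^\lambda=\kappa_b^{\lambda'}$ implies $\lambda=\lambda'$ and $g=1$.
\end{lemma}

\begin{proof}
Outside a thin set, the fibre of $\ft\to B$ over $b$ has Galois group $W$. The stabiliser of $\kappa_b$ in $H^\theta(\Q)$ is then isomorphic to $T[2]^W$. This group is trivial. Indeed, every coroot is injective when $r\ge2$, so an element of $T^W$ is killed by every root. Hence $g=\eta_{\lambda'}\eta_\lambda^{-1}$ carries $\lambda$ to $\lambda'$. Both are dominant, so they are equal.
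\end{proof}

\begin{prop}\label{lift}
Let $b\in B(\Z)\setminus\cZ$, and suppose that $p\nmid N$ and $p^2$ weakly divides $\Delta(b)$. Then there is $v\in V(\Z)$ with $\pi v=b$ such that $Qv\in\mathcal X_M$ for all positive integers $Q,M<p$.
\end{prop}

\begin{proof}
By \cite[Lemma 3.4(2)]{Ol}, there is $g\in G(\Q_p)$, not in $G(\Z_p)$, with $g\kappa_b\in V(\Z_p)$. As $G$ has class number one, we may take $g\in G(\Z[1/p])$. Put $v=g\kappa_b$. Then $Qv$ is integral, and it is reducible by \eqref{kostant}. Suppose that $\gamma Qv\in V_{\lambda,M}$ with $\gamma\in G(\Z)$. Then \eqref{kostant} gives $\gamma v=g'\kappa^\lambda_b$ with $g'\in P(\Z_{(p)})$. By Lemma \ref{rigid}, $g=\gamma^{-1}g'\in G(\Z_p)$, a contradiction.
\end{proof}

\section{Reduction theory}\label{s:red}

\subsection{The leading term}

We have $G(\R)=\mathfrak S\,G(\Z)$ for a Siegel set $\mathfrak S$. Its elements are $ke^au$, where $k\in K$, $a\in\fa$ satisfies $\beta(a)\ge-C$ for all $\beta>0$, and $u$ lies in a compact subset of $U(\R)$. Haar measure is a multiple of $e^{-\sum_{\beta>0}\beta(a)}dk\,da\,du$. As $e^aue^{-a}$ is bounded, $|ke^auv|\ll e^t$ implies that the $\chi$-component of $v$ is $O(e^{t-\chi(a)})$. In particular,
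\begin{equation}\label{support}
v\in V(\Z)\cap V^{\rs},\quad|ke^auv|\ll e^t\quad\Longrightarrow\quad a\in t\cR+O(1).
\end{equation}
For $\lambda\in\Lambda$, define
\[
\nu_{\lambda,M}(\psi)=\int_{G(\R)/P(\Z)}\sum_{v\in V_{\lambda,M}}\psi(gv)\,dg,\qquad
\nu_\lambda(\psi)=c_\lambda\int_K\int_{V^\lambda_{\le1}}\psi(kv)\prod|v_i|^{s_i}\,dv\,dk.
\]

\begin{prop}\label{limit}
For suitable $c_\lambda>0$ and every $\psi\in C_c^\infty(V^{\rs})$, as $t\to\infty$,
\[
\nu_{\lambda,M}(\psi_t)\to\nu_\lambda(\psi)\prod_i\sum_{m\le M}m^{-1-s_i},\qquad
\nu(\psi_t)\to\nu_\infty(\psi)=\int\psi+\sum_{\lambda\in\Lambda}\nu_\lambda(\psi)\prod_i\zeta(1+s_i).
\]
\end{prop}

\begin{proof}
For the first limit, replace $a$ by $t\lambda+a$; the new $a$ is bounded. The sum over $V^\lambda_{<1}$ is a Riemann sum, and the powers of $e^t$ cancel because $\mathsf e(\lambda)=0$. The remaining weight is $\prod e^{(1+s_i)\chi_i(a)}$. Taking the $e^{\chi_i(a)}v_i$ as variables gives the formula.

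For the second, the contribution of a unit region of $a$ to $\nu(\psi_t)$ is $O(e^{t\mathsf e(a/t)})$, by the bound on the components of $v$. By \eqref{support} and Lemma \ref{cusp}, this decays exponentially in the distance from $a$ to $t\Lambda\cup\{0\}$. So dominated convergence applies. Bounded $a$ contribute $\int\psi$. For $a=t\lambda+O(1)$, the quotient by $G(\Z)$ agrees with the quotient by $P(\Z)$, and only $v\in V^\lambda_{\le1}$ occur. The first computation then applies.
\end{proof}

\subsection{Faces}

The hyperplanes $\chi=1$ and $\beta=0$ cut the closed dominant chamber into relatively open faces. Write $F<F'$ if $F$ lies in the boundary of $F'$. For $\lambda\in F$, put
\[
V_F^+=V^\lambda_{>1},\qquad V_F=V^\lambda_1,\qquad V_F^-=V^\lambda_{<1},\qquad \g_F^+=\g^\lambda_{>0}.
\]
Let $\fa_F$ be the direction space of $F$, and $\fa^F$ its orthogonal complement. The centraliser of $\lambda$ in $G(\R)$ is $G_F\times\exp\fa_F$, where $G_F$ has Iwasawa decomposition $K_F\exp(\fa^F)U_F$. It contains the integral points $\Gamma_F$ of the centraliser. Write $\g_F$ for its Lie algebra. For $x\in V_F$, the element $h$ of a graded triple lies in $\g_F$, since it is orthogonal to $\fa_F$.

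Let $G_F$ act on measures on $V_F$ by
\[
m\star\varphi=\omega_F(m)^{-1}m_*\varphi,\qquad \omega_F(m)=\frac{|\det(m\mid V_F^+)|}{|\det(m\mid\g_F^+)|}.
\]
We identify test functions with measures using Lebesgue measure $dx$. We also write $\star$ for the actions of $\g_F$ and $C_c^\infty(G_F)$, and put $(D\circ Z)(\varphi)=D(Z\star\varphi)$ for a distribution $D$.

It is convenient to add a symbol $\emptyset$, smaller than every face. We set $G_\emptyset=G(\R)$, $\Gamma_\emptyset=G(\Z)$, $V_\emptyset=V(\R)$, $\fa^\emptyset=\fa$ and $V^+_\emptyset=\g^+_\emptyset=0$. If $F$ is a face, each $F'\ge F$ determines a tangent cone in $\fa^F$, which we also call $F'$. For $F<F'$ we have $V_F=W^+\oplus V_{F'}\oplus W^-$, where $W^\pm=V_F\cap V^\pm_{F'}$. Put
\[
\varphi_{k,F'}(x)=\int_{W^-}\varphi(k(x+y))\,dy\qquad(k\in K_F,\ x\in V_{F'}).
\]
A distribution on $V_F$ is \emph{induced} from a distribution $D$ on $V_{F'}$ if it has the form
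\[
\varphi\longmapsto\int_{K_F}c(k)D(\varphi_{k,F'})\,dk,\qquad c\in C^\infty(K_F).
\]
Induction is transitive.

\subsection{Truncation}

Call $w\in C_c^\infty(K_F\times\fa^F)$ \emph{admissible} if it satisfies two conditions. First, the functions $w(\cdot,a)$ span a finite-dimensional space. Second, for $a$ near any point of any face $F'$, the value $w(k,a)$ depends only on $kK_{F'}$ and on the orthogonal projection of $a$ to the affine span of $F'$.

There are admissible functions, independent of $k$, that equal $1$ near any given compact set. To make one, start from any cutoff and treat the faces in increasing order of dimension. In a thin neighbourhood of each face, interpolate between the function and its composite with the projection. Nothing changes near the smaller faces. For each face $F$, fix such a function $w_F$ equal to $1$ near the origin.

For admissible $w$ and large $t$, the formula $w_t(ke^au)=w(k,a/t)$ on a Siegel set defines a function on $G_F/\Gamma_F$. This follows from the Siegel property \cite{Bo}: if $m$ and $m\gamma$ lie in a Siegel set, their $a$-coordinates differ by $O(1)$, and $\gamma$ lies in the standard parabolic determined by the simple roots that are large on $a$. Put
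\[
I_{F,t}(w)(\varphi)=\int_{G_F/\Gamma_F}w_t(m)\sum_{x\in V_F\cap V(\Z)}(m^{-1}\star\varphi)(x)\,dm,
\]
with $\varphi_t$ in place of $\varphi$ when $F=\emptyset$. In this subsection $t$ runs over large powers of $2$. A sequence of distributions is \emph{negligible} if, for every $A$, it is $O(e^{-At})$ with respect to some Schwartz seminorm.

\begin{prop}\label{faces}
There are tempered distributions $D_F$ on $V_F$, one for each face, with the following properties. Let $\cE_F$ be the span of the distributions induced from the $D_{F'}$ with $F'>F$.
\begin{enumerate}
\item For admissible $w$ we have $I_{F,t}(w)=w(0)D_F+e_t+r_t$, where $r_t$ is negligible and the $e_t$ lie in a finite-dimensional subspace of $\cE_F$. The same holds for $F=\emptyset$, without the first term.
\item For every face $F$ and every $Z\in\g_F$, we have $D_F\circ Z\in\cE_F$.
\end{enumerate}
\end{prop}

\begin{proof}
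We use downward induction on $F$. Let $F'>F$, and write $a=a_0+a'$, with $a_0$ in the affine span of $F'$ and $a'\in\fa^{F'}$. Consider first an admissible function
\begin{equation}\label{product}
w(k,a)=w'(k,a_0)\,w_{F'}(a'/\eps),
\end{equation}
where $w'$ has compact support in $K_F\times F'$ and $\eps$ is a small power of $2$. On its support, $G_F/\Gamma_F$ agrees with the quotient by the integral points of the parabolic belonging to $F'$. Write $m=ke^{a_0}m'u$, with $m'\in G_{F'}$ and $u$ in the unipotent radical. The Haar density is $|\det(e^{a_0}m'\mid\g_F\cap\g^+_{F'})|^{-1}$.

Consider the element $e^{a_0}m'$, multiplied by $e^{-t}$ when $F=\emptyset$. It expands $W^+$ and contracts $W^-$ by at least $e^{\delta t}$, and it acts on $V_{F'}$ as $m'$. So lattice points with non-zero $W^+$-component contribute negligibly. By Poisson summation, the sum over $W^-$ may be replaced by an integral. The determinants combine to give $\omega_{F'}$. Up to a negligible error we obtain
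\[
I_{F,t}(w)(\varphi)=\int_{K_F}c_t(k)\,I_{F',\eps t}(w_{F'})(\varphi_{k,F'})\,dk.
\]
Here $c_t=O(e^{Ct})$ is the result of integrating over $a_0$, and it lies in the span of the $w'(\cdot,a_0)$. By the inductive hypothesis, $I_{F,t}(w)=e_t+r_t$.

Next let $w$ be admissible, and vanishing near the origin if $F\ne\emptyset$. Choose a face $F'$ of least dimension meeting its support. Subtract \eqref{product}, with $w'$ the restriction of $w$ to $F'$. The difference is admissible, vanishes near $F'$, and has changed only on $F'$ and larger faces. Repeating this gives $I_{F,t}(w)=e_t+r_t$ again.

For a face $F$, apply this to $w_F(a/2)-w_F(a)$. We get $I_{F,2t}(w_F)-I_{F,t}(w_F)=e_t+r_t$. Fix a large $t_0$ and define $D_F=I_{F,t_0}(w_F)+\sum_{t\ge t_0}r_t$. Then (1) holds for $w_F$, and hence for all $w$.

For (2), we first note that $\cE_F\circ Z\subset\cE_F$. In a distribution induced from $D_{F'}$, split $\Ad(k)^{-1}Z$ into four components, lying in $\operatorname{Lie}K_F$, $\fa_{F'}$, $\g_{F'}$ and the nilradical. The first is moved onto $c(k)$ by integration by parts. The second acts by a scalar, the third is covered by the inductive hypothesis, and the fourth acts by zero.

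Now integration by parts on $G_F/\Gamma_F$ gives $I_{F,t}(w_F)\circ Z=t^{-1}I_{F,t}(w)$, where $w(k,a)$ is the inner product of $\nabla w_F(a)$ with $\Ad(k)^{-1}Z$. This $w$ vanishes near the origin. It is admissible because near $F'$ the gradient lies in $\fa_{F'}$, which $K_{F'}$ fixes. By (1), $D_F\circ Z$ is a pointwise limit of elements of a finite-dimensional subspace of $\cE_F$, so it lies in that subspace.
\end{proof}

\section{Counting orbits}\label{s:count}

\subsection{A differential equation}

\begin{prop}\label{ode}
There are finitely many pairs $(\sigma,j)\in\C\times\Z_{\ge0}$, and linear forms $\nu_{\sigma,j}$ on $C_c^\infty(V^{\rs})$, such that for every bump $\psi\in C_c^\infty(V^{\rs})$ at $v$ and every $t\ge0$,
\[
\nu(\psi_t)=\sum_{\sigma,j}\nu_{\sigma,j}(\psi)\,t^je^{\sigma t}+O_A(\jp v^Ce^{-At}).
\]
\end{prop}

\begin{proof}
Identify $V$ with its dual by the Killing form. In the Weyl algebra $\mathcal D$ of $V_\C$, let $\mathcal I$ be the right ideal generated by the vector fields from $\g$ and the operators $p_i(\partial)$. After Fourier transform, the characteristic variety of $\mathcal D/\mathcal I$ lies in the union of the conormal bundles of the finitely many nilpotent orbits. So this module is holonomic, and its endomorphism algebra is finite-dimensional. Let $\mathsf E$ be the Euler operator, normalised so that $\partial_t\psi_t=(\mathsf E\psi)_t$. Left multiplication by $\mathsf E$ preserves $\mathcal I$. Hence $q(\mathsf E)\in\mathcal I$ for some non-zero polynomial $q$.

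As $\nu$ is $G(\R)$-invariant, we get
\[
q(\partial_t)\,\nu(\psi_t)=\sum_i\nu\bigl((p_i(\partial)\mathsf A_i\psi)_t\bigr)
\]
for certain $\mathsf A_i\in\mathcal D$. By \eqref{support}, only $g\in\mathfrak S$ with $\|g\|\ll(\jp ve^t)^C$ contribute. For each of them apply Poisson summation. A dual lattice vector $\xi$ contributes only if $p_i(\xi)\ne0$. Then $|p_i(g\xi)|=|p_i(\xi)|\gg1$, so the frequency $e^tg\xi$ has size $\gg e^t$. The right side is therefore $O_A(\jp v^Ce^{-At})$. Integrating the differential equation from $+\infty$ gives a particular solution of the same size. What remains is killed by $q(\partial_t)$.
\end{proof}

\subsection{Induced distributions}

For $x\in V_F$, let $J_F(x)$ be the largest absolute value of a minor of $\ad x\colon\g_F^+\to V_F^+$ in fixed bases. We allow minors of all sizes, including the empty minor $1$. Changing bases, or replacing $x$ by $mx+y$ with $m\in G_F$ and $y$ bounded, changes $J_F(x)$ by a bounded factor. Call a distribution $D$ on $V_F$ \emph{small} if, for some $\delta>0$,
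\[
|D(\psi)|\ll J_F(x)\jp x^{-\delta}\qquad\text{for all bumps $\psi$ at all $x\in V_F$.}
\]

The irreducibility of $V$ has two consequences. If $V_F^+\ne0$, then no non-zero element of $V_F$ is killed by $\g_F^+$. So $J_F(x)\gg\jp x$, and $dx$ is small. If $V_F^+=0$, then $J_F=1$, and $V_F$ is zero or an irreducible $\g_F$-module.

\begin{lemma}\label{induce}
Let $F<F'$. A distribution induced from a multiple of $dx$ plus a small distribution is again of that form.
\end{lemma}

\begin{proof}
If $V^+_{F'}=0$, then $dx$ induces multiples of $dx$. So it suffices to show that a small distribution induces small ones when $V_{F'}^+\oplus V_{F'}\ne0$.

Let $\psi$ be a bump at $x$, and write $k^{-1}x=y^++y^0+y^-$. Then $\psi_{k,F'}$ is a bump at $y^0$, and it vanishes unless $|y^+|\le1$. We must bound
\begin{equation}\label{area}
\int_{|y^+|\le1}J_{F'}(y^0)\jp{y^0}^{-\delta}\,dk.
\end{equation}
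We have $J_{F'}(y^0)\asymp J_F(y^0)J'(y^0)$, where $J'$ is the largest minor of $\ad y^0\colon\g_F\cap\g_{F'}^+\to W^+$. In weight bases, $\ad(y^0+y^-)$ is block triangular with diagonal part $\ad y^0$. Hence $J_F(y^0)\ll J_F(x)$.

Differentiate $k\mapsto y^+$ along the vectors $Z+\tau Z$, for $Z\in\g_F\cap\g^+_{F'}$. The derivative is the $W^+$-component of $-[Z,y^0+y^-]$, up to $O(|Z|)$. So the differential has a minor of size $\gg J'(y^0)$. Each minor has bounded integral over $\{|y^+|\le1\}$. Indeed, in a semialgebraic chart it is the Jacobian of the map that replaces some coordinates by components of $y^+$. That map has bounded image, and each point has boundedly many regular preimages. Therefore the part of \eqref{area} with $|y^0|\ge\jp x^\eta$ is $O(J_F(x)\jp x^{-\delta\eta})$.

On the rest, the integrand is $O(\jp x^{C\eta})$. If $V_F^+\ne0$, this is enough for small $\eta$, since $J_F(x)\gg\jp x$. If $V_F^+=0$, then $V_F$ is irreducible and $W^-$ is a proper subspace stable under a parabolic. So for $x\neq0$ the analytic function $k\mapsto(y^++y^0)/|x|$ does not vanish identically on any component of $K_F$. These functions form a compact family. The remaining set therefore has measure $O(\jp x^{-\delta'})$, with $\delta'$ independent of $\eta\le1/2$. Again it suffices to take $\eta$ small.
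\end{proof}

\subsection{Descent}

\begin{lemma}\label{descent}
Let $F$ be a face that is not a point of $\Lambda$, and let $D$ be a distribution on $V_F$. If $D\circ Z$ is small for every $Z\in\g_F$, then $D$ is small.
\end{lemma}

\begin{proof}
Write $J=J_F$ and $\omega=\omega_F$. We show that each non-zero $x_1\in V_F$ has a neighbourhood $\mathcal U$ such that the required bound holds for bumps at points of $R\mathcal U$, for all $R\ge1$. This suffices by compactness of the unit sphere. We use downward induction on $\dim[\g_F,x_1]$.

\emph{Step 1: the slice.} Choose a triple $(x_1,h,f)$, and put $S=V_F\cap\ker\ad f$. Then $V_F=[\g_F,x_1]\oplus S$, and $h$ has eigenvalues $\le0$ on $S$. Let $S_0$ be a small ball about $0$ in $S$. Every $y\ne x_1$ in $x_1+S_0$ has a larger orbit than $x_1$. Indeed, $[\g_F,y]$ is transverse to $S$, and it contains the non-zero vector $2y-[h,y]\in S$.

A \emph{slice bump of level $R$} is a bump on the affine space $Rx_1+S$, supported in $R(x_1+S_0)$ and regarded as a measure on $V_F$. Let $\mathfrak q\subset\g_F$ be a complement to the stabiliser of $x_1$. The map $(Z,y)\mapsto e^Zy$ on $\mathfrak q\times(Rx_1+S)$ gives coordinates near $Rx_1$. They are the $R$-dilate of a fixed chart, with Jacobian $\asymp R^{\dim\mathfrak q}$. Changing variables shows:
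\begin{enumerate}
\item[(i)] For large $R$, a bump at $x\in R\mathcal U$ is an integral of mass $O(1)$ of measures $e^Z\star\zeta$. Here $Z$ is bounded, and $\zeta$ is a slice bump on whose support $J\asymp J(x)$.
\item[(ii)] If $\zeta$ is a slice bump and $\varrho$ lies in a bounded subset of $C_c^\infty(G_F)$, then $\varrho\star\zeta$ is a combination of mass $O(1)$ of bumps centred in its support.
\end{enumerate}
For (ii), note that the derivatives of $\varrho\star\zeta$ are $O(R^{-\dim\mathfrak q})$, and its support meets $O(R^{\dim\mathfrak q})$ unit cubes.

By hypothesis, averaging a bump $\psi$ at $x$ over a fixed small neighbourhood of the identity changes $D(\psi)$ by $O(J(x)R^{-\delta})$. By (i), it therefore suffices to prove $D(\varrho\star\zeta)\ll J(x)R^{-\delta}$.

\emph{Step 2: the flow.} Put $m_s=e^{-sh}$ and $R_s=Re^{-2s}$, for $0\le s\le s_1=\frac12\log R$. Let $\varkappa\in C_c^\infty(x_1+S_0)$ equal $1$ near $x_1$, and set
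\[
\zeta_s=\varkappa(\cdot/R_s)\,(m_s\star\zeta).
\]
If $\mathcal U$ is small enough, then $\zeta_0=\zeta$. The element $m_s$ does not contract any direction of $S$. So $\zeta_s$ is a combination of slice bumps of level $R_s$, of mass $O(\omega(m_s)^{-1})$. Let $\mathsf m(s)$ be the supremum of $\omega(m_s)^{-1}J(m_sy)$ over those $y$ in the support of $\zeta$ with $m_sy\in R_s(x_1+S_0)$.

We have $\partial_s\zeta_s=-h\star\zeta_s+\zeta_s'$, where $\zeta'_s$ is defined like $\zeta_s$ but with a cutoff that vanishes near $x_1$. Write $-\varrho(m)\Ad(m)h=\sum\varrho_i(m)Z_i$, for a basis $Z_i$ of $\g_F$. Then
\[
\partial_sD(\varrho\star\zeta_s)=\sum_i(D\circ Z_i)(\varrho_i\star\zeta_s)+D(\varrho\star\zeta_s').
\]
By (ii), the hypothesis applies to the sum. The inductive hypothesis applies to the last term, which is supported in $R_s$ times a compact set of non-zero points with larger orbits. At time $s_1$ everything is supported in a bounded set. Hence
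\begin{equation}\label{flow}
|D(\varrho\star\zeta)|\ll\mathsf m(s_1)+\int_0^{s_1}\mathsf m(s)R_s^{-\delta}\,ds.
\end{equation}

\emph{Step 3: bounds for $\mathsf m$.} Choose $h$-eigenbases of $\g_F^+$ and $V_F^+$ in which $\ad x_1$ is an identity block of size $j$, bordered by zeros. By $\mathfrak{sl}_2$-theory, the remaining columns have $h$-weights $\ge0$ and the remaining rows have $h$-weights $\le0$. Let $y\in R'(x_1+S_0)$ with $R'\ge1$. Elimination with the identity block as pivot shows that $J(y)$ is comparable to the largest minor containing that block. In particular $J(y)\gg R'^j$.

On passing from $y$ to $m_sy$, such a minor is multiplied by
\[
\omega(m_s)\,\frac{\det(m_s\mid\text{omitted columns})}{\det(m_s\mid\text{omitted rows})}\le\omega(m_s).
\]
So $\mathsf m(s)\ll J(x)$. Next, $x_1$ is not regular, by our assumption on $F$. By Lemma \ref{key}, one of the remaining columns has positive weight. Hence $d\omega(h)\le2j-1$, and
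\[
\mathsf m(s)\ll(R/R_s)^{j-1/2}R_s^C\ll J(x)R^{-1/2}R_s^{C+1}.
\]
In \eqref{flow}, use the second bound when $R_s$ is below a small power of $R$, and the first bound otherwise. This gives $D(\varrho\star\zeta)\ll J(x)R^{-\delta}$, with a smaller $\delta$.
\end{proof}

\begin{prop}\label{smallfaces}
For every face $F$, each element of $\cE_F$ is a multiple of $dx$ plus a small distribution. So is $D_F$, unless $F$ is a point of $\Lambda$.
\end{prop}

\begin{proof}
We use downward induction. The points of $\Lambda$ are vertices, so they do not occur among the $F'>F$. Lemma \ref{induce} then gives the first assertion. By Proposition \ref{faces}, $D_F\circ Z-c(Z)\,dx$ is small for some $c(Z)$. If $V_F=0$ or $V_F^+\ne0$, then $dx$ is small and Lemma \ref{descent} finishes the proof.

Otherwise $J_F=1$, and Step 3 above, with $j=0$, shows that $d\omega_F\ne0$. Choose $Z_0$ central in $\g_F$ with $d\omega_F(Z_0)=1$. Take $\psi\in C_c^\infty(V_F\setminus0)$ of integral one, and let $\psi_t$ denote its dilates of integral one. Small distributions tend to zero on such dilates. Since $dx\circ Z=-d\omega_F(Z)\,dx$, computing $\lim D_F(Z\star Z_0\star\psi_t)$ in both orders gives $c(Z)=c(Z_0)\,d\omega_F(Z)$. So Lemma \ref{descent} applies to $D_F+c(Z_0)\,dx$.
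\end{proof}

\subsection{Proof of Theorem \ref{orbits}}

Call a linear form on $C_c^\infty(V^{\rs})$ \emph{good} if it is the sum of a small distribution and a form invariant under $\psi\mapsto\psi_t$. We claim that every element of $\cE_\emptyset$ is good. By Proposition \ref{smallfaces} and Lemma \ref{induce}, only the distributions induced from $F=\{\lambda\}$, with $\lambda\in\Lambda$, need attention.

In that case $\psi_{k,F}$ has compact support in $\{v_1\cdots v_l\ne0\}$. On such functions $I_{F,t}(w_F)$ converges to a multiple of $\prod|v_i|^{s_i}dx$, because all $s_i>0$. By Proposition \ref{faces}(1), $D_F$ agrees there with this limit plus an element of $\cE_F$. The limit induces forms invariant under dilation, since $\sum s_i=\dim V_F^+$. This proves the claim.

Take an admissible $w$ equal to $1$ near $\cR$. By \eqref{support}, for fixed $\psi$ and large $t$ we have $\nu(\psi_t)=I_{\emptyset,t}(w)(\psi)$. Choose real numbers $t_i$ such that a solution of $q(\partial_t)f=0$ is determined by its values at the $t_i$. By Proposition \ref{ode},
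\[
\nu_{\sigma,j}(\psi)=\lim_{t\to\infty}\sum_ic_i(t)\,\nu((\psi_{t_i})_t)
\]
for certain $c_i(t)=O(e^{Ct})$. By Proposition \ref{faces}(1), $\nu_{\sigma,j}$ is thus a pointwise limit in a finite-dimensional space spanned by dilates of elements of $\cE_\emptyset$. So it is good.

By Proposition \ref{limit}, the only term in Proposition \ref{ode} with $\operatorname{Re}\sigma\ge0$ is the constant $\nu_\infty(\psi)$. If $\operatorname{Re}\sigma<0$, then $\nu_{\sigma,j}(\psi_t)\to0$. The small part also tends to zero on $\psi_t$, so the invariant part of $\nu_{\sigma,j}$ vanishes. As $J_\emptyset=1$, this says that $\nu_{\sigma,j}(\psi)\ll\jp v^{-\delta}$ for a bump at $v$. The theorem now follows from Proposition \ref{ode}.\qed

\section{Proof of the main results}\label{s:final}

\subsection{The exceptional orbits}

Every element of $V^{\rs}$ is $G(\R)$-conjugate into one of finitely many fixed Cartan subspaces $\fc\subset V(\R)$. Indeed, the conjugacy class of the centraliser is locally constant, and $V^{\rs}$ has finitely many components. For $v_0\in\fc$ we have
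\begin{equation}\label{perturb}
d(\pi(v_0+y),\pi v_0)\ll|y|.
\end{equation}
To see this, lift the path $\pi(v_0+sy)$ to a path $z(s)$ in $\ft_\C$. The operator $\ad v_0$ is diagonal in a fixed basis, so each $\alpha(z(s))$ lies within $O(|y|)$ of its spectrum. By continuity it stays within $O(|y|)$ of $\alpha(z(0))$.

For a $G(\Z)$-stable set $\mathcal S\subset V(\Z)$, define $\nu(\mathcal S;\phi)$ like $\nu(\phi)$, but summing over $\mathcal S$.

\begin{prop}\label{exceptional}
Let $0<\eta\le1/2$, let $X$ be large, and put $Y=X^\eta$. Let $v_0\in\fc$ satisfy $X\le|v_0|\le X^2$, and $|\alpha(v_0)|\ge Y^2$ for all $\alpha$. Let $\psi\ge0$ be a fixed radially decreasing bump of integral one, translated to $v_0/Y$, and put $\phi=\psi_{\log Y}$. Then
\[
\nu(\mathcal X_M;\phi)\ll_\eta Y^C(M^{-\delta}+M^CX^{-\delta}),
\]
where $C$ and $\delta$ do not depend on $\eta$.
\end{prop}

\begin{proof}
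By \eqref{perturb}, $\phi$ is supported in $V^{\rs}$. Theorem \ref{orbits} gives $\nu(\phi)=\nu_\infty(\phi)+O_\eta(X^{-\delta})$. We show that orbits outside $\mathcal X_M$ already account for the main term.

\emph{Irreducible orbits.} Let $\varrho\ge0$ be a fixed test function on $G(\R)$ of integral one, and put $\tilde\phi=\varrho\star\phi$. Replacing $\phi$ by $\tilde\phi$ does not change $\nu(\mathcal S;\phi)$. As $V$ is irreducible, the phases $g\mapsto(gv,\xi)$, for unit vectors $v$ and $\xi$, form a compact family of analytic functions that are nowhere locally constant. The estimate for oscillatory integrals of finite type \cite[Chapter VIII]{St} bounds the Fourier transform of $\tilde\phi$ by $O((X|\xi|)^{-\delta})$. The transform is also rapidly decreasing. So for $\|g\|\le R$, Poisson summation gives
\[
\sum_{v\equiv c\ (q)}\tilde\phi(gv)=q^{-n}+O((qR)^CX^{-\delta}).
\]
These $g$ cover all of $G(\R)/G(\Z)$ except a set of measure $O(R^{-\delta})$. Take $R$ to be a small power of $X$, and apply \eqref{selberg} to the reducible elements. It follows that the irreducible elements contribute at least $1-O(X^{-\delta})$ to $\nu(\phi)$.

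\emph{Orbits meeting $V_{\lambda,M}$.} By \eqref{kostant},
\[
\nu_{\lambda,M}(\phi)=\sum_b\mathsf n(b)\Phi(b),\qquad\Phi(b)=\int_{G(\R)}\phi(g\kappa_b^\lambda)\,dg,
\]
where $\mathsf n(b)$ is the number of $P(\Z)$-orbits in $V_{\lambda,M}$ over $b$. Only $b$ of a fixed denominator occur. The inverse of \eqref{kostant} has denominators dividing a fixed power of $Nv_1\cdots v_l$. So $\mathsf n$ is a sum of at most $M^l$ periodic functions, whose periods and values are $O(M^C)$.

By \eqref{perturb}, $\Phi$ is supported in $\cB(\pi v_0,CY)$. On the support of $\phi$, the map $\ad v\colon\g\to V$ multiplies volumes by $\gg\cV(\pi v_0)$. An orbit lies in a variety of the same dimension and bounded degree, so it has area $O(Y^C)$ there. Hence $\Phi\ll Y^C/\cV(\pi v_0)$. Write $\phi$ as an integral of indicator functions of balls. The corresponding functions $\Phi$ satisfy the same bounds and form a constructible family. Cover the support by $O(Y^C)$ unit balls and apply Lemma \ref{equi}. If $\bar{\mathsf n}$ is the mean density of $\mathsf n$, we get
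\[
\nu_{\lambda,M}(\phi)=\bar{\mathsf n}\int\Phi+O((MY)^CX^{-1/2}).
\]
The main term equals $\lim\nu_{\lambda,M}(\phi_t)$, which is a limit of Riemann sums on $B(\R)$. By Proposition \ref{limit} it is therefore $\nu_\lambda(\phi)\prod_i\sum_{m\le M}m^{-1-s_i}$. Taking $M=1$ shows that $\nu_\lambda(\phi)\ll Y^C$. So completing the zeta series costs $O(Y^CM^{-\delta})$.

By Lemma \ref{equi}, the $b\in\cZ$ contribute $O((MY)^CX^{-\delta})$. For the other $b$, Lemma \ref{rigid} shows that the $P(\Z)$-orbits in the various $V_{\lambda,M}$ give distinct $G(\Z)$-orbits, with trivial stabilisers. These orbits are reducible and lie outside $\mathcal X_M$. Subtracting both lower bounds from $\nu(\phi)$ proves the proposition.
\end{proof}

\subsection{The tail estimate}

\begin{proof}[Proof of Theorem \ref{tail}]
We may assume that $\eps$ is small and $X$ is large. Put $M=\lfloor X^\eps\rfloor$ and $\cV=\cV(b_0)$.

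For strong divisibility we use Ekedahl's argument. An eigenvector of a Coxeter element with primitive eigenvalue is regular and is killed by $p_1,\dots,p_{r-1}$. So $\Delta$ has degree $r$ in $p_r$, with constant leading coefficient. Let $\mathsf R(p_1,\dots,p_{r-1})\ne0$ be the resultant of $\Delta$ and $\partial\Delta/\partial p_r$. If $p^2$ strongly divides $\Delta(b)$, then $p\mid\mathsf R(b)$. Work in one piece from Lemma \ref{triangular}. It contains $O(\cV/X)$ integral points with $\mathsf R=0$. Any other choice of $p_1,\dots,p_{r-1}$ leaves $O(\log X)$ primes $p$, and each $p>M$ leaves $O(L_r/M)$ values of $p_r$. The total over all pieces is $O(\cV(\log X)^{r+1}/M)$.

For weak divisibility, let $\eta$ be small in terms of $\eps$. By Lemma \ref{equi}, we may discard the $b\in\cZ$ and the $b$ at which some root has absolute value less than $X^{-\eta}$. Put $Q=\lceil X^{4\eta}\rceil$. For each remaining $b$, Proposition \ref{lift} gives an element $Qv\in\mathcal X_M$. Distinct $b$ give distinct orbits. Conjugate $Qv$ under $G(\R)$ to an element $v_b$ of one of the spaces $\fc$. Then $|v_b|\asymp QX$ and $|\alpha(v_b)|\ge X^{3\eta}$ for all $\alpha$.

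The $v_b$ lie in $O(1)$ balls of radius $O(Q)$. So they are covered by $O(Q^r)$ unit balls, each centred at one of them. Let $v_0$ be such a centre, and let $\phi$ be as in Proposition \ref{exceptional}. The set $\{Z\in\g_\R:|[Z,v_b]|\le1\}$ lies in a small neighbourhood of $0$, and has volume $\gg\prod_{\alpha>0}|\alpha(v_b)|^{-1}$. Its exponential moves $v_b$ by $O(1)$. Hence each $v_b$ within distance one of $v_0$ contributes $\gg X^{-C\eta}/\cV$ to $\nu(\mathcal X_M;\phi)$. The number of remaining $b$ is therefore
\[
\ll\cV X^{C\eta}(M^{-\delta}+M^CX^{-\delta}).
\]
This saves a power of $X$ when $\eps$ and $\eta/\eps$ are small.
\end{proof}

\subsection{A squarefree sieve}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Omega\subset\cB(b_0,1)$. Put $X=2+\Ht(b_0)$ and $M=X^\eps$, with $\eps$ small. Since $\Delta$ is a squarefree polynomial, $1-\rho_p\ll p^{-2}$. For squarefree $m$, Lemma \ref{equi} gives
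\[
\#\{b\in\Omega\cap B(\Z):m^2\mid\Delta(b)\}=\vol(\Omega)\prod_{p\mid m}(1-\rho_p)+O(m^{2r}\cV X^{-1/2}).
\]
Sum this against the M\"obius function over $m\le M$. The points with $\Delta(b)=0$ contribute $O(M\cV X^{-\delta})$. Any other $b$ is counted correctly unless $m^2\mid\Delta(b)$ for some squarefree $m>M$, and then the error is $X^{o(1)}$. Such an $m$ has a prime factor greater than $M$ or a divisor in $(M,M^2]$. Theorem \ref{tail} handles the first case, and the displayed formula handles the second. So the number of $b\in\Omega\cap B(\Z)$ with squarefree discriminant is
\[
\Bigl(\prod_p\rho_p\Bigr)\vol(\Omega)+O(\cV(b_0)X^{-\delta}).
\]
For bounded $X$ this estimate is trivial.

For general $\Omega$, choose a maximal subset $\{b_i\}\subset\Omega$ with mutual distances greater than one. The balls $\cB(b_i,1)$ cover $\Omega$, and each meets $O(1)$ others. So they cut $\Omega$ into pieces of bounded complexity. The balls $\cB(b_i,1/2)$ are disjoint and lie in $\Omega^+$. By \eqref{volume}, the total error is
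\[
\ll\int_{\Omega^+}(1+\Ht b)^{-\delta}\,db\ll\vol(\Omega^+)^{1-\delta/n},
\]
because $\{\Ht\le R\}$ has volume $2^rR^n$. The count of all integral points follows in the same way from Lemma \ref{equi}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We compare $\vol(\Omega^+)$ with $\vol(\Omega)$. In (1) they are comparable by \eqref{volume}. In (2), $\Omega^+$ lies in a fixed weighted dilate of $\Omega$. In (3), moving a unit distance changes $p_i$ by $O(X^{d_i-1})$. So $\vol(\Omega^+)\ll X^{r\delta}\vol(\Omega)$, while $\vol(\Omega)\ge X^{n-r-r\delta}$. This suffices for small $\delta$.

In (4), let $|z_1|\ge|z_2|\ge\cdots$ be the roots of the polynomial in $x$, and put $R=H_i/H_{i-1}$. Jensen's formula and log-concavity give
\[
|z_1\cdots z_i|\,R^{r+1-i}\le\prod_j\max(R,|z_j|)\ll\max_jH_jR^{r+1-j}=H_iR^{r+1-i}.
\]
After the roots are moved by $O(1)$, a product of $i$ of them is therefore $O(H_0+\dots+H_i)=O(H_i)$. So $\Omega^+$ lies in a fixed multiple of $\Omega$. In (5), the $c_i$ and $c^2/4$ are the elementary symmetric functions of $z_1^2,\dots,z_r^2$. The same argument gives $|z_1\cdots z_i|\ll H_i^{1/2}$, and the same conclusion follows.
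\end{proof}

\end{document}
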